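\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\End}{End}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\cM{\mathcal{M}}
\def\cK{\mathcal{K}}
\def\cG{\mathcal{G}}
\def\cV{\mathcal{V}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cD{\mathcal{D}}
\def\cP{\mathcal{P}}
\def\fD{\mathfrak{D}}
\def\fJ{\mathfrak{J}}
\def\fN{\mathfrak{N}}
\def\bT{\mathbf{T}}
\def\bb{\mathbf{b}}
\def\oPsi{\overline{\Psi}}
\def\pa{\partial}
\def\e{\varepsilon}
\def\si{\sigma}
\def\La{\Lambda}
\def\Om{\Omega}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

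\title{\bf On the homotopy classification of elliptic differential
operators on stratified manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the $K$-homology of a compact stratified manifold with connected
links by differential operators. If the manifold is oriented and has dimension
$n$, then the stable homotopy classes of Fredholm Dirac type operators form its
group $K_n$. Without orientability, we determine which elements of $K_0$ are
represented by differential operators. In the absence of strata of codimension
one, we also classify elliptic operators between two fixed bundles and find the
optimal rank from which stabilization is unnecessary.
\end{abstract}

\tableofcontents

\section{Introduction}

Atiyah~\cite{Ati} proposed to describe the $K$-homology of a compact space by
Fredholm operators that commute with continuous functions up to compact
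operators. On a closed $spin^c$ manifold of dimension $n$, very few such
operators are needed, since twisted Dirac operators represent the whole group
$K_n$. One would like an equally concrete supply of cycles on singular spaces
(cf.\ Singer~\cite{Sin}).

For pseudodifferential operators ($\psi$DO), Nazaikinskii, Savin, and
Sternin~\cite{NSS} proved that
\begin{equation}\label{old}
\Ell_*(\cM)\simeq K_*(\cM)
\end{equation}
on every compact stratified manifold $\cM$. Here the left-hand side consists of
stable homotopy classes of elliptic $\psi$DO of order zero. The case of two
strata is treated in~\cite{Sav,MR}. Debord, Lescure, and Rochon~\cite{DL,DLR}
obtained bivariant Poincar\'e dualities for any number of strata. The
obstruction to making an operator Fredholm was located in the $K$-homology of
the singular set in~\cite{NSS,NSS2}.

These results allow arbitrary operator-valued symbols on the strata. Nonlocal
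corrections are likewise used to make Dirac operators Fredholm, in the form of
spectral sections~\cite{MP97}, tamings~\cite{Bun}, or compatible
perturbations~\cite{AG}. A differential operator does not have this freedom.
Its symbols on the strata are differential operators on cones, and their
invertibility is a global spectral condition on its coefficients. Thus
\eqref{old} does not tell us which classes come from differential operators.
Nor does it classify operators before stabilization.

Our main theorem is that, for oriented $\cM$ of dimension $n$ with connected
links and any number of strata,
\begin{equation}\label{new}
\Dir_n(\cM)\simeq K_n(\cM).
\end{equation}
The cycles on the left are Fredholm Dirac type operators, that is, Dirac
operators plus bundle endomorphisms, and only the endomorphism varies in a
homotopy. Both the cycles and the relations are therefore differential.

We then remove the restrictions in~\eqref{new} as far as possible.
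\begin{itemize}
\item For any $n$, and without orientability, an element of $K_0(\cM)$ is
represented by a differential operator exactly when its restriction to the
regular part has an odd symbol. First-order operators then suffice. In odd
dimensions this condition can fail (Sec.~\ref{appl}).
\item Stabilization can be dropped if one lets the order grow. Elliptic
differential operators between two \emph{fixed} bundles then have the weak
homotopy type of elliptic $\psi$DO with even or odd interior symbol. If no
stratum has codimension one, this homotopy type is described by the interior
symbols and the $K$-homology of the singular set (Theorem~\ref{fixed}).
\item Under the same assumption, \eqref{old} holds for $K_0$ with
\emph{homotopy} in place of stable homotopy as soon as the rank is at least
$n$. We give the optimal bound in terms of homology (Corollary~\ref{rank}).
\end{itemize}

There are two main steps. First, unique continuation shows that differential
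operators composed with functions of a Laplacian are dense among operators with
zero interior symbol. The related question of which algebra such operators
generate was studied by Monthubert and Nistor~\cite{MN}. Second, every nonlocal
correction is approximated by the Schur complement of a Dirac type operator.
This adapts the linearization trick of Higman~\cite{Hig} and
Atiyah--Bott~\cite{AB}.

\section{Stratified manifolds and $\psi$DO}

We fix the geometry and recall the calculus in its groupoid form.

\subsection{Stratified manifolds}

Let $\cM=\cM_k\supset\dots\supset\cM_0$ be a compact stratified manifold of
dimension $n\ge1$ in the sense of \cite[\S2.1]{NSS}. Each open stratum
$\cM_j^\circ=\cM_j\setminus\cM_{j-1}$, $j<k$, has a neighborhood fibered into
cones over a compact stratified manifold $\Om$, called the link. We write
$X=\cM_{k-1}$ for the singular set and $\pi:M\to\cM$ for the blow-up. Thus $M$
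is a compact manifold with corners with interior $M^\circ=\cM\setminus X$. The
closure $H_j$ of $\pi^{-1}\cM_j^\circ$ is fibered over the blow-up $M_j$ of
$\cM_j$, and the fiber is the blow-up of the link.

\emph{Throughout, $M$ and the fibers of $\pi$ are connected.} For differential
operators this loses no generality. The vector fields defined below do not
change when a link is split into the components of its blow-up, so a general
$\cM$ should be replaced by the components of its normalization.

\paragraph{Differential operators.}
Iterating the conical charts gives coordinates $(x_1,r_1,\dots,x_l,r_l,z)$ near
a point of $M$ that lies on $l$ faces. Here $r_i\ge0$, and $z$ runs over the
regular part $\Om^\circ$ of the last link. Put $\rho_i=r_i\cdots r_l$ and
$\rho_{l+1}=1$. The Lie algebra $\cV$ of vector fields tangent to the fibers of
all the maps $H_j\to M_j$ has the local basis
$$
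\rho_i\,\pa/\pa x_i,\qquad \rho_i\,\pa/\pa r_i,\qquad \pa/\pa z.
$$
We denote by $T^*M$ the dual of the corresponding vector bundle, and we fix a
metric on it. The induced metric on $M^\circ$ is complete and has bounded
curvature.

Let $\Diff^m(E,F)$ be the space of differential operators of order at most $m$
generated by $\cV$, with coefficients smooth on $M$. Their principal symbols are
defined on $T^*M$ and are called \emph{interior symbols}. The edge-degenerate
operators on $\cM$ are the operators $\rho^{-m}P$, where $P\in\Diff^m$ and
$\rho$ is the product of the boundary defining functions. Conjugation by a
power weight changes only the lower-order terms of $P$. We therefore work with
$P$ itself in $L^2(M^\circ)$.

\paragraph{The groupoid.}
For two points $p,p'\in M^\circ$ in one chart, write
\begin{equation}\label{chart}
x_i'=x_i+\rho_iu_i,\qquad r_i'=r_i\exp(\rho_{i+1}t_i).
\end{equation}
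Take $(p,u,t,z')$ as coordinates and allow $r_i=0$. These charts enlarge
$M^\circ\times M^\circ$ to a Hausdorff manifold with corners $\cG$. It is the
edge double space (see~\cite{AG}) without its side faces. The product of pairs
takes the form
$$
u_i''=u_i+(\rho_i'/\rho_i)u_i',\qquad
t_i''=t_i+(\rho_{i+1}'/\rho_{i+1})t_i',
$$
and $\rho_i'/\rho_i$ is smooth and positive. Hence $\cG$ is a Lie groupoid over
$M$ with Lie algebroid $\cV$. Over
$H_j^\circ=H_j\setminus\bigcup_{i>j}H_i$ it is a locally trivial bundle of
groupoids with base $M_j$ and fiber
\begin{equation}\label{fiber}
\Om^\circ\times\Om^\circ\times G_d,\qquad G_d=\RR^d\rtimes\RR,\quad d=\dim M_j.
\end{equation}
In particular, the range fibers of $\cG$ are connected.

\subsection{Pseudodifferential operators and symbols}

Let $J$ be the norm closure of $C_c^\infty(\cG)$ acting in $L^2(M^\circ)$. Let
$\oPsi$ be the closure of the compactly supported classical $\psi$DO of order
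zero on $\cG$. The groups $G_d$ are solvable and $M^\circ\times M^\circ$ is
dense in $\cG$, so $J=C^*(\cG)$. Put $\Sigma=\oPsi/\cK$ and $I=J/\cK$. The
general calculus on groupoids~\cite{LMN,Vas} has the following properties.

\begin{itemize}
\item[(P1)] The interior symbol $\si$ identifies $\oPsi/J$ with $C(S^*M)$.
Elements of $J$ become compact when multiplied by functions in
$C_0(M^\circ)$. Elements of $\oPsi$ commute with $C(\cM)$ modulo $\cK$, since
these functions are constant on the orbits in $\pa M$.
\item[(P2)] The algebra $I$ has a finite composition series. By~\eqref{fiber},
its factors are the section algebras of locally trivial bundles over the $M_j$
with fibers $C^*(G_d)\otimes\cK(L^2(\Om^\circ))$.
\item[(P3)] Call a formally self-adjoint $L\in\Diff^2(E)$ a \emph{Laplacian} if
$\si(L)=|\xi|^2$ and $L\ge1$. Put $\La=L^{1/2}$. Then $\La^{-1}$ is a strictly
positive element of $J(E)$. For $P\in\Diff^m(E,F)$, the \emph{order reduction}
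$\La^{-s}P\La^{s-m}$ lies in $\oPsi(E,F)$ and has interior symbol
$\si(P)|_{S^*M}$.
\end{itemize}

\begin{definition}
An element of $\oPsi(E,F)$ is \emph{elliptic} if it is invertible over $\Sigma$
or, equivalently, Fredholm. An operator $P\in\Diff^m(E,F)$ is \emph{elliptic} if
its order reduction is, that is, if $P:H^m\to L^2$ is Fredholm.
\end{definition}

Thus ellipticity involves the symbols on all strata. By elliptic regularity,
neither the ellipticity nor the homotopy class of the order reduction depends
on $s$ or on the Laplacians. We identify a differential operator with its order
reduction when we speak of its $K$-theoretic invariants.

\begin{remark}
In the coordinates~\eqref{chart}, the quantization formula of
\cite[\S2.2]{NSS} is the Fourier transform in $(u,t)$. So $\oPsi$ is the kernel
version of the calculus used there. No proof below relies on this comparison,
and ellipticity of a differential operator does not depend on a choice of
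calculus.
\end{remark}

\section{$\Ell$-groups and $\Dir$-groups}

An operator \emph{of parity $1$} is a self-adjoint operator in a Hermitian
bundle. An operator \emph{of parity $0$} is an odd self-adjoint operator in a
graded bundle $E\oplus F$, which is the same as an arbitrary operator from $E$
to $F$. A \emph{potential} is a smooth bundle endomorphism of the given parity.
Direct limits of spaces are understood as mapping telescopes.

\paragraph{Pseudodifferential operators.}
Let $\Ell_*(\cM)$ be the group of homotopy classes of elliptic $\psi$DO of
parity $*$, modulo bundle isomorphisms and addition of invertible potentials. By
\cite[Theorem~4]{Sav}, it is the group $K_*$ of the mapping cone
$\Con(C(M)\to\Sigma)$. By (P1), an elliptic operator $A$ has a class
$[A]\in K_*(\cM)$.

Elliptic operators $A,B$ with the same interior symbol have a
\emph{difference class} $\delta(A,B)\in K_{*+1}(I)$. For $*=0$ it is
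$[AB^{-1}]$. For $*=1$ it is the difference of the positive spectral projections
in $\Sigma$.

\begin{theorem}\label{stable}
The exact sequence of the ideal $I\subset\Sigma$,
$$
\dots\to K_{*+1}(I)\to\Ell_*(\cM)\to K_c^*(T^*M)\to K_*(I)\to\cdots,
$$
is isomorphic, by way of $A\mapsto[A]$, to the $K$-homology sequence
$$
\dots\to K_*(X)\to K_*(\cM)\to K_*(M^\circ)\overset{\pa}\to K_{*+1}(X)\to\cdots.
$$
\end{theorem}

This theorem is due to Nazaikinskii, Savin, and Sternin~\cite{NSS,NSS2} for
their calculus. A short proof for $\oPsi$ is given in Sec.~\ref{khom}. We
identify the two sequences. Then $\delta(A,B)\in K_*(X)$ is mapped to
$[A]-[B]$.

For an invertible interior symbol $s$ of parity $*$, let $\cF(s)$ be the space
of elliptic $\psi$DO with this symbol. Let $\cF_\infty(s)$ be its limit under
addition of the operators
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ in bundles
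$E'\oplus E'$. We record the standard consequences of exactness.

\begin{lemma}\label{standard}
\textup{(a)} The map from elliptic $\psi$DO to invertible interior symbols is a
Serre fibration, possibly with empty fibers.

\textup{(b)} The space $\cF_\infty(s)$ is nonempty if and only if $\pa[s]=0$. In
that case the difference with a fixed element identifies $\pi_0\cF_\infty(s)$
with $K_*(X)$, and $\pi_i\cF_\infty(s)\simeq K_{*+i}(X)$.

\textup{(c)} Let $A_t$, $0\le t\le1$, be elliptic, and let $G$ be a unitary
bundle automorphism, even if $*=0$, with $\si(G^{-1}A_1G)=\si(A_0)$. Let
$y\in K_c^{*+1}(T^*M)$ be the class of the resulting family of interior symbols
over the circle, minus the constant family. Then
$\delta(G^{-1}A_1G,A_0)=\pm\pa y$, with a universal sign.
\end{lemma}

\begin{proof}
(a) A homotopy of symbols has the form $s_t=v_ts_0v_t^*$, where $v_t$ is
invertible (and even if $*=0$) and $v_0=1$. Lift $v_t$ to invertible elements of
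$\oPsi$.

(b) The first claim follows from exactness and (a). Passing from $\oPsi$ to
$\Sigma$ does not change the homotopy type of $\cF(s)$. A nonempty $\cF(s)$ then
becomes the group of invertibles in $1+I(F)$ if $*=0$. If $*=1$, it retracts
onto the projections congruent to a given one modulo $I$. In the limit, these
are the usual classifying spaces for $K_{*+1}(I)$.

(c) Follow $A_t$ by the segment from $A_1$ to $GA_0G^{-1}$. This lifts the
family of symbols, and $\pa y$ is the index of the lift. The lift is elliptic
outside the segment, so its index is the suspension of the difference class of
the endpoints.
\end{proof}

\paragraph{Dirac type operators.}
A \emph{Clifford module} of parity $*$ is a Hermitian bundle $S$ over $M$ with a
linear symbol $c(\xi)$ of parity $*$ such that $c(\xi)^2=|\xi|^2$. A
\emph{Dirac type operator} is an element of $\Diff^1(S)$ of parity $*$ with
interior symbol $c$. Any two such operators differ by a potential.

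We call a Dirac type operator \emph{trivial} if it equals $D+\gamma$, where
$\gamma$ is a potential, $\gamma^2=1$, and $D\gamma=-\gamma D$. Its square is
$D^2+1$, so it is elliptic. Its $K$-homology class is zero, because the segment
from $(D+\gamma)(D^2+1)^{-1/2}$ to $\gamma$ consists of invertible operators.

\begin{definition}
Two elliptic Dirac type operators are \emph{stably homotopic} if, after adding
trivial operators and identifying the Clifford modules, they can be joined by a
path of elliptic operators along which only the potential varies. The semigroup
of equivalence classes is denoted by $\Dir_*(\cM)$.
\end{definition}

One trivial operator will be enough for most purposes. Let $\Theta$ be the
complexified exterior algebra of $T^*M$, let $\gamma$ be its grading by degree,
and put
\begin{equation}\label{T}
T=d+d^*+\gamma\in\Diff^1(\Theta),\qquad
\bT=\begin{pmatrix}0&T\\T&0\end{pmatrix}.
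\end{equation}
The operator $T$ is self-adjoint and invertible, and $T^2$ is a Laplacian. The
operator $\bT$ is trivial of either parity. For parity $0$ we grade
$\Theta\oplus\Theta$ by its two summands.

\section{Main theorems}

\paragraph{The classification of Dirac type operators.}

\begin{theorem}\label{dirac}
If $M$ is oriented, then the map $D\mapsto[D]$ is an isomorphism
$$
\Dir_n(\cM)\simeq K_n(\cM),\qquad n=\dim\cM\pmod 2.
$$
\end{theorem}

In the $spin^c$ case, every element of $K_n(\cM)$ is therefore represented by a
twisted Dirac operator with a potential. We derive Theorem~\ref{dirac} from a
statement about arbitrary first-order operators, in which no orientation is
needed.

\paragraph{The classification of potentials.}
Let $P\in\Diff^1(S)$ have parity $*$ and invertible interior symbol. Let $\cP_q$
be the space of potentials $\Phi$ for which $(P\oplus\bT^{\oplus q})+\Phi$ is
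elliptic. Put $\cP=\varinjlim\cP_q$, with the maps $\Phi\mapsto\Phi\oplus0$.

\begin{theorem}\label{potentials}
The space $\cP$ is weakly homotopy equivalent to $\cF_\infty(\si(P))$. It is
nonempty if and only if $\pa[\si(P)]=0$. In that case the difference class
identifies $\pi_0\cP$ with $K_*(X)$, and $\pi_i\cP\simeq K_{*+i}(X)$ for all
$i$.
\end{theorem}

\paragraph{The classification in fixed bundles.}
Fix nonzero bundles $E$ and $F$. Let $\cE(E,F)$ be the space of elliptic
elements of $\oPsi(E,F)$, and let $\Iso(E,F)$ be the space of invertible
interior symbols. A superscript $\pm$ selects the elements with
$\si(-\xi)=\pm\si(\xi)$. Let $\cD^m(E,F)$ be the space of elliptic differential
operators of order $m$. A Laplacian $L$ in $E$ gives maps
$\cD^m\to\cD^{m+2}$, $P\mapsto PL$.

\begin{theorem}\label{fixed}
\textup{(1)} For $\pm=(-1)^m$, order reduction is a weak homotopy equivalence
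$$
\varinjlim_q\cD^{m+2q}(E,F)\longrightarrow\cE^\pm(E,F).
$$
The same holds for the subspaces whose interior symbol on $S^*M$ is that of a
given $P\in\Diff^m(E,F)$.

\textup{(2)} Suppose that no stratum has codimension one. Then the image of the
fibration $\si:\cE(E,F)\to\Iso(E,F)$ consists of the symbols $s$ with
$\pa[s]=0$. Each nonempty fiber has $\pi_i\simeq K_i(X)$ for all $i\ge0$, and
its components are distinguished by the difference class.
\end{theorem}

Under the hypothesis of (2), the homotopy classes of differential operators
thus fit into an exact sequence
$$
\pi_1\Iso^\pm\to K_0(X)\to\varinjlim_q\pi_0\cD^{m+2q}\to\pi_0\Iso^\pm
\overset{\pa}\to K_1(X)
$$
for bundles of any rank, including scalar operators.

Section~\ref{khom} contains the proof of Theorem~\ref{stable}.
Theorems~\ref{potentials} and~\ref{dirac} are proved in Sec.~\ref{lin}, and
Theorem~\ref{fixed} in Sec.~\ref{fix}.

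\section{Relationship between symbols and $K$-homology}\label{khom}

Let $\fD$ be the algebra of operators in $L^2(M^\circ)\otimes\ell^2$ that
commute with $C(\cM)$ modulo $\cK$. Let $\fJ$ be the ideal of those that become
compact when multiplied by functions in $C_0(M^\circ)$. By Paschke duality
\cite[Chap.~5]{HR}, the groups $K_{*+1}$ of $\fJ/\cK$, $\fD/\cK$, and $\fD/\fJ$
form the $K$-homology sequence of $(\cM,X)$. The boundary map
$K_{*+1}(\fJ/\cK)\to K_*(\cK)$ is induced by $X\to\mathrm{pt}$. Tensoring with a
projection of rank one embeds $\oPsi$ in $\fD$ and $J$ in $\fJ$.

\begin{lemma}\label{ideal}
The map $I\to\fJ/\cK$ induces an isomorphism in $K$-theory.
\end{lemma}

\begin{proof}
The algebra $C(\cM)$ acts centrally on both sides. For open $U\subset\cM$, a
subscript $U$ denotes the ideal generated by $C_0(U)$. Let $J_U$ and $\fJ_U$ be
the preimages of $I_U$ and $(\fJ/\cK)_U$ in $J$ and $\fJ$.

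1. Let $W\simeq\RR^d$ be a small coordinate box in $\cM_j^\circ$, $j<k$. Let $U$
be the product of $W$ and the cone $\{r<\e\}$. We claim that
$K_*(J_U)=K_*(\fJ_U)=0$.

The ideal of $J_U$ given by $M^\circ\cup(H_j^\circ\cap\pi^{-1}U)$ is Morita
equivalent to the algebra of the reduction of $\cG$ to
$W\times[0,\e)\times\Om^\circ$. By~\eqref{chart}, it is then Morita equivalent
to
$$
C_0(\RR^d\times[0,\infty))\rtimes G_d,\qquad (x,r)\cdot(u,t)=(x+ru,re^t).
$$
This algebra has zero $K$-theory by Connes' Thom isomorphism~\cite{Con}. The
remaining composition factors of $J_U$ come from the strata $\cM_i^\circ$ with
$j<i<k$. By (P2), they are algebras of $C_0$-sections of locally trivial bundles
over spaces of the form $Y\times[0,\e)$, and so they are contractible. Hence
$K_*(J_U)=0$.

The algebra $(\fJ/\cK)_U$ is the inductive limit of the analogous algebras of
the pairs $(Z,Z\cap X)$, where $Z\subset U$ is a closed box times a closed cone.
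Each $Z\cap X$ is contractible. So the boundary map to $K_*(\cK)$ is an
isomorphism, and $K_*(\fJ_U)=0$.

It follows that $I_U\to(\fJ/\cK)_U$ is an isomorphism in $K$-theory, since both
groups are identified with $K_{*+1}(\cK)$.

2. Let $C$ be the mapping cone of $I\to\fJ/\cK$. We show by descending induction
on $j$ that $K_*(C_U)=0$ for all open $U\subset\cM\setminus\cM_{j-1}$. For $j=k$
we have $C_U=0$. For $j<k$, the induction hypothesis gives
$K_*(C_U)=K_*(C_U/C_{U\setminus\cM_j})$. The last quotient depends only on the
open set $W=U\cap\cM_j^\circ$. By Step~1, its $K$-theory vanishes for small
boxes. Intersections of boxes are boxes, so Mayer--Vietoris sequences and
inductive limits give the vanishing for open subsets of a chart, and then for
all $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
Let $\fN\subset\fD$ be the commutant of $C(\cM)$. It contains $C(M)$ and has
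zero $K$-theory by the Eilenberg swindle. The extension
$$
0\to C_0(\RR)\otimes I\to\Con(C(M)\to\Sigma)\to\Con(C(M)\to C(S^*M))\to0
$$
maps to the extension formed in the same way from $\fN$, $\fD/\cK$, and
$\fD/\fJ$. This gives a map between the two exact sequences, equal to
$A\mapsto[A]$ in the middle. On the ideals it is bijective by
Lemma~\ref{ideal}. On the quotients it is the Poincar\'e isomorphism
$K_c^*(T^*M)\to K_*(M^\circ)$ for manifolds with corners~\cite{MP92}. The five
lemma completes the proof.
\end{proof}

\section{Linearization}\label{lin}

The analytic input is the following theorem, which is proved in the supplement.

\begin{theorem}\label{density}
Let $L$ be a Laplacian in $E$. Consider the operators $Rf(\sqrt L)$, where $R$
is a differential operator from $E$ to $F$ and $f$ is even with
$\widehat f\in C_c^\infty(\RR)$. Their linear span is dense in $J(E,F)$.
\end{theorem}

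\paragraph{1. Words in the resolvent.}

\begin{lemma}\label{words}
The words
\begin{equation}\label{word}
\phi_0T^{-1}\phi_1T^{-1}\cdots T^{-1}\phi_q,\qquad q\ge1,
\end{equation}
where the $\phi_i$ are smooth bundle maps, span a dense subspace of $J(E,F)$.
\end{lemma}

\begin{proof}
Every bundle is a summand of a multiple of $\Theta$, so we may take
$E=F=\Theta$. The closed span $J'$ of the words is a $C^*$-algebra. It contains
$f(T)$ for $f\in C_0(\RR)$ and is stable under multiplication by bundle maps.

Let $f$ be a Schwartz function, and suppose that $a=Rf(T)\in J'$ for some
differential operator $R$. By (P3), $Ta\in J$, and $(1+\e T^2)^{-1}$ is an
approximate unit of $J$. Therefore
$$
Ta=\lim_{\e\to0}\bigl[T(1+\e T^2)^{-1}\bigr]a\in J'.
$$
So $Rf(T)\in J'$ for every $R$ in the algebra generated by $T$ and the bundle
maps. This algebra contains all differential operators in $\Theta$. Indeed, if
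$c=\si(T)$ and $\theta$ is a section of $T^*M$, then $c(\theta)T+Tc(\theta)$ has
the scalar symbol $2\langle\theta,\xi\rangle$. Now apply Theorem~\ref{density}
with $L=T^2$.
\end{proof}

\paragraph{2. Schur complements.}
Call an operator \emph{triangular} if it has the form
$$
\bT'=\begin{pmatrix}0&T'^*\\T'&0\end{pmatrix},\qquad T'=T^{\oplus q}-\Pi,
$$
where $\Pi$ is a strictly upper triangular matrix of bundle maps. Such an
operator is invertible and differs from $\bT^{\oplus q}$ by a potential. Scaling
$\Pi$ to zero joins it to $\bT^{\oplus q}$ through invertible operators. A
direct sum of triangular operators is triangular.

\begin{lemma}\label{schur}
Every element of $J(S)$ of parity $*$ is a norm limit of operators
$-\bb\,\bT'^{-1}\bb^*$. Here $\bT'$ is triangular and $\bb$ is a smooth bundle
map, which is odd if $*=0$.
\end{lemma}

\begin{proof}
Given a word~\eqref{word}, place $\phi_1,\dots,\phi_{q-1}$ on the superdiagonal
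of $\Pi$. The $(1,q)$ entry of $T'^{-1}$ is then
$T^{-1}\phi_1\cdots\phi_{q-1}T^{-1}$. So the word equals $bT'^{-1}b'$ for
suitable bundle maps $b,b'$. Taking direct sums, we get the same form for any
sum $w$ of words. With $\bb=(b,b'^*)$ we have
$$
\bb\,\bT'^{-1}\bb^*=w+w^*.
$$
If $*=0$, we take $w$ from the even to the odd part of $S$, and then $\bb$ is
odd. The claim follows from Lemma~\ref{words}.
\end{proof}

\paragraph{3. Proof of Theorem~\ref{potentials}.}
Write $\widehat Q=\La^{-1/2}Q\La^{-1/2}$, with block diagonal $\La$ in direct
sums. Order reduction gives a map
\begin{equation}\label{compare}
\cP\longrightarrow\varinjlim_q\cF\bigl(\si(P\oplus\bT^{\oplus q})\bigr).
\end{equation}
Congruence by the invertible operator $\widehat T\oplus1$ takes
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ to $\widehat\bT$.
Hence the right-hand side is equivalent to $\cF_\infty(\si(P))$, compatibly with
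difference classes. By Lemma~\ref{standard}(b), it remains to show
that~\eqref{compare} is a weak equivalence.

Let $Y$ be a closed disc of dimension $i\ge0$. Consider a family $A_y$,
$y\in Y$, in the right-hand side that comes from $\cP$ over $\pa Y$. We must
deform it into $\cP$, keeping it in $\cP$ over $\pa Y$. Absorbing finitely many
copies of $\bT$ into $P$, we may assume that $A_y\in\cF(\si(P))$ and that
$A_y=\widehat{P+\Phi_y}$ for $y\in\pa Y$. Extend the potentials $\Phi_y$
continuously to $Y$.

The difference $A_y-\widehat{P+\Phi_y}$ is a continuous $J$-valued function that
vanishes on $\pa Y$. Since $\La^{-1}$ is strictly positive, the elements
$\widehat a$, $a\in J$, are dense in $J$. A partition of unity and
Lemma~\ref{schur} therefore approximate the difference uniformly by the order
reduction of a finite sum
$$
-\sum_\alpha\chi_\alpha(y)^2\,\bb_\alpha\bT_\alpha^{-1}\bb_\alpha^*
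=-\bb_y\bT'^{-1}\bb_y^*.
$$
Here the $\chi_\alpha$ are real and vanish on $\pa Y$,
$\bT'=\bigoplus\bT_\alpha$ is triangular, and
$\bb_y=(\chi_\alpha(y)\bb_\alpha)_\alpha$. Ellipticity is an open condition.
After a linear homotopy fixed on $\pa Y$, we may thus assume that $A_y$ is the
order reduction of
$$
Q_y=P+\Phi_y-\bb_y\bT'^{-1}\bb_y^*.
$$

Now add $\bT^{\oplus q}$ and deform this summand to $\bT'$. Over $\pa Y$ this
deformation stays in $\cP$. Continue with
\begin{equation}\label{homotopy}
\begin{pmatrix}
P+\Phi_y-(1-s^2)\bb_y\bT'^{-1}\bb_y^* & s\,\bb_y\\
s\,\bb_y^* & \bT'
\end{pmatrix},\qquad 0\le s\le1.
\end{equation}
The lower right entry is invertible, and its Schur complement is $Q_y$ for every
$s$. So all these operators are elliptic. They have a fixed interior symbol, and
over $\pa Y$ they do not depend on $s$. At $s=0$ we have $Q_y\oplus\bT'$. At
$s=1$ we have $P\oplus\bT^{\oplus q}$ plus a potential, as required. \qed

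\paragraph{4. Proof of Theorem~\ref{dirac}.}
For even $n$, let $\mathcal A$ be the complex Clifford bundle of $T^*M$, and
grade its modules by the volume element. For odd $n$, let $\mathcal A$ be the
summand of the Clifford bundle on which the volume element equals $1$. For an
$\mathcal A$-module $W$, let $\overline W$ be the Clifford module with the
opposite grading ($n$ even) or with the opposite sign of $c$ ($n$ odd).

Every Clifford module of parity $n$ has the form $W_+\oplus\overline{W_-}$. The
module $W\oplus\overline W$ has a potential $\gamma$ with $\gamma^2=1$ that
anticommutes with $c$. It therefore carries a trivial operator, namely
$(D-\gamma D\gamma)/2+\gamma$ for any Dirac type $D$.

We use the Thom isomorphism in its Clifford form~\cite{Kar}. It says that
$W\mapsto[c]$ is an isomorphism
\begin{equation}\label{thom}
K_0\bigl(C(M\times Y,\mathcal A)\bigr)\simeq K_c^n(T^*M\times Y)
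\end{equation}
for every compact space $Y$.

\emph{Surjectivity.} Let $a\in K_n(\cM)$. By~\eqref{thom}, the restriction of
$a$ to $M^\circ$ is the symbol class of some Dirac type operator $P$. By
exactness, $\pa[\si(P)]=0$. Theorem~\ref{potentials} gives an elliptic Dirac
type operator $D$ with the same symbol class. The element $a-[D]$ comes from
some $x\in K_n(X)$. The same theorem gives an elliptic Dirac type operator $D'$
with $\delta(D',D\oplus\bT^{\oplus q})=x$ for some $q$. Then $[D']=a$.

\emph{Injectivity.} Let $[D]=[D']$. By~\eqref{thom}, the two Clifford modules
become isomorphic after adding modules of the form $W\oplus\overline W$. So we
may assume that $D$ and $D'$ act in the same module. By exactness,
$\delta(D,D')=\pa y$ for some $y\in K_c^{n+1}(T^*M)$.

By~\eqref{thom} for the circle, $y$ is given by the mapping torus of a smooth
unitary automorphism $g$ of some $\mathcal A$-module $W$. Let $D_0$ be a trivial
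operator in $W\oplus\overline W$, and put $G=g^{\pm1}\oplus1$. Then
$G^{-1}D_0G$ is also trivial. By Lemma~\ref{standard}(c), applied to the
constant path, one choice of the sign gives $\delta(G^{-1}D_0G,D_0)=\pa y$.
Consequently
$$
\delta(D\oplus D_0,\;D'\oplus G^{-1}D_0G)=0.
$$
By Theorem~\ref{potentials}, these two operators are joined by a path of
potentials after adding copies of $\bT$. So $D$ and $D'$ are stably homotopic.
\qed

\section{Operators in fixed bundles}\label{fix}

\paragraph{1. Proof of Theorem~\ref{fixed}(1).}
The spaces $\Diff^{m+2q-1}(E,F)\La^{-m-2q}$ increase with $q$. We claim that
their union is dense in $J(E,F)$. Given $Rf(\La)$ as in Theorem~\ref{density},
choose $q$ with $m+2q>\operatorname{ord}R$ and write
$$
Rf(\La)=R\La^{-m-2q}\cdot\La^{m+2q}f(\La).
$$
The second factor is a continuous function of $L^{-1}$, and so it is a norm
limit of polynomials in $L^{-1}$. This proves the claim.

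By the Weierstrass theorem, every continuous symbol of parity $(-1)^m$ is a
uniform limit on $S^*M$ of homogeneous polynomials of degrees $m+2q$. Hence
\begin{equation}\label{closure}
\overline{\bigcup_q\Diff^{m+2q}(E,F)\La^{-m-2q}}
=\{A\in\oPsi(E,F):\si(A)(-\xi)=(-1)^m\si(A)(\xi)\}.
\end{equation}

Now take a disc in $\cE^\pm(E,F)$ whose boundary comes from $\cD^{m+2q}$. Extend
the boundary family to the disc inside the vector space $\Diff^{m+2q}$. The
difference of the two families vanishes on the boundary. By~\eqref{closure}, it
is uniformly approximated by a finite sum $\sum\chi_\alpha(y)B_\alpha$. Here the
$B_\alpha$ are order reductions of differential operators of one order $m+2q'$,
and the $\chi_\alpha$ vanish on the boundary. Since ellipticity is open, a
linear homotopy moves the disc into $\cD^{m+2q'}$. For a prescribed interior
symbol, use the claim above in place of~\eqref{closure}. \qed

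\paragraph{2. Stability of the ideal.}
For the trivial line bundle, the next lemma is a case of a theorem of Debord and
Skandalis~\cite{DS}. We need it for all bundles.

\begin{lemma}\label{stab}
If no stratum has codimension one, then the $C^*$-algebras $J(E)$ and $I(E)$ are
stable.
\end{lemma}

\begin{proof}
The orbits of $\cG$ foliate each open face of $M$ by leaves of positive
dimension. The vanishing of all leafwise derivatives of orders $1,\dots,n+1$ is
a condition of codimension greater than $n$. By Thom transversality, some real
$h\in C^\infty(M)$ satisfies this condition nowhere. The critical set of $h$ on
each orbit then has measure zero.

Put $v_\lambda=e^{i\lambda h}$. For $a,b\in C_c^\infty(\cG)$, the kernel of
$av_\lambda b$ is supported in a fixed compact set. Its values are integrals
over range fibers with phase $\lambda h$. On a given fiber, cut out a
neighborhood of the critical set of small measure and integrate by parts on the
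rest. The resulting estimate also holds on nearby fibers. By compactness, the
kernel tends to zero uniformly as $\lambda\to\infty$. Hence
$\|av_\lambda b\|\to0$ for all $a,b\in J(E)$.

By \cite[Theorem~2.1]{HjR}, a separable $C^*$-algebra is stable if for every
$a\ge0$ there are elements $x$ with $x^*x=a$ and $\|axx^*\|$ arbitrarily small.
Take $x=v_\lambda a^{1/2}$. Stability passes to the quotient $I(E)$.
\end{proof}

\paragraph{3. Proof of Theorem~\ref{fixed}(2).}
A nonempty fiber is homotopy equivalent to the group of invertibles in $1+I(F)$.
By Lemma~\ref{stab} and Morita invariance, its homotopy groups are
$K_{i+1}(I)=K_i(X)$.

It remains to show that the fiber over $s$ is nonempty if $\pa[s]=0$. For matrix
operators, a result of this kind is \cite[Theorem~2.1]{NSS2}. We use an argument
from the Fredholm theory of Hilbert modules (cf.~\cite{Min}).

By Lemma~\ref{standard}(a), we may assume that $s$ is unitary. Lift it to
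$A\in\Sigma(E,F)$. Regard $A$ as a map between the Hilbert $I$-modules
$\mathsf E=\Gamma(E)\otimes_{C(M)}I$ and $\mathsf F=\Gamma(F)\otimes_{C(M)}I$.
Then $A^*A-1$ is a compact module map. Stability gives
$\mathsf E\simeq\mathsf E^{\oplus\infty}$. The inclusion of a sufficiently
remote summand is an isometry $v:\mathsf E\to\mathsf E$ with
$\|v^*A^*Av-1\|<1$. So $A$ maps $v\mathsf E$ isomorphically onto the range of
the isometry $Av(v^*A^*Av)^{-1/2}$.

Thus $A$ is block triangular with an invertible diagonal block. Up to invertible
module maps on both sides, it equals $A_1\oplus1_{\mathsf E}$ for some $A_1$.
Since $\mathsf E^{\oplus(q+1)}\simeq\mathsf E$, for each $q$ we obtain
invertible module maps $U,V$ with
$$
A\oplus1_{E^{\oplus q}}=UAV.
$$
By Lemma~\ref{standard}(b), for large $q$ the left-hand side becomes invertible
after adding some $a$ with entries in $I$. Then $U^{-1}aV^{-1}\in I(E,F)$, and
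$A+U^{-1}aV^{-1}$ is an invertible module map. It is also invertible modulo $I$.
Hence it is invertible over $\Sigma$. \qed

\section{Applications}\label{appl}

\paragraph{Classes of differential operators.}
The next corollary assumes nothing about orientation or dimension. It shows that
the singularities add no obstruction to those already present on $M$.

\begin{corollary}\label{classes}
For $a\in K_0(\cM)$, the following conditions are equivalent.
\begin{enumerate}
\item $a$ is the class of an elliptic differential operator.
\item $a$ is the class of an elliptic differential operator of first order.
\item The restriction of $a$ to $M^\circ$ is the class of an invertible symbol
$s$ with $s(-\xi)=-s(\xi)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $c=\si(T)$. This symbol is self-adjoint, so its class in $K_c^0(T^*M)$ is
zero.

Assume (1). If the order is odd, (3) is immediate. If it is even, add an
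identity to the symbol so that its domain is $\Theta^{\oplus q}$, and compose it
with $c^{\oplus q}$. This gives (3).

Assume (3). We may suppose that $s$ is a polynomial on $S^*M$, where $c^{-1}=c$.
Consider sums of words $p_0c^{-1}p_1\cdots c^{-1}p_l$, $l\ge0$, with factors
$p_i$ linear in $\xi$. For a word $w$ with domain $\Theta$, we have
$$
w\,c^{-1}\langle\xi,\theta\rangle c(\theta')
+w\,c(\theta')\,c^{-1}\langle\xi,\theta\rangle
=2\langle\xi,\theta\rangle\langle\xi,\theta'\rangle\,w .
$$
By induction on the degree, every odd polynomial symbol is a sum of words. As in
Lemma~\ref{schur}, we can write $s=p-p'\mathbf c^{-1}p''$. Here $p,p',p''$ and
$\mathbf c$ are linear, and $\mathbf c$ is triangular with diagonal entries $c$.
The linear symbol
$\left(\begin{smallmatrix}p&p'\\p''&\mathbf c\end{smallmatrix}\right)$ is
invertible and has the class $[s]+[\mathbf c]=[s]$. Let $P$ be a first-order
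operator with this symbol. The surjectivity argument in the proof of
Theorem~\ref{dirac}, applied to $P$, gives (2). Clearly (2) implies (1).
\end{proof}

For odd $n$, the map $\xi\mapsto-\xi$ acts as $-1$ on
$K_c^0(T^*M)\otimes\mathbb Q$, because it reverses the Thom class. It fixes the
class of every odd symbol. So a differential class in $K_0(\cM)$ then restricts
to a torsion class on $M^\circ$. In particular, the parity in
Theorem~\ref{dirac} cannot be dropped, even if one allows differential operators
of all orders.

\paragraph{Fredholm perturbations of lower order.}
Suppose that no stratum has codimension one, and let $P\in\Diff^m(E,F)$ have
invertible interior symbol. By Theorem~\ref{fixed}, the condition
$\pa[\si(P)]=0$ is necessary and sufficient for the existence of $q$ and
$R\in\Diff^{m+2q-1}(E,F)$ such that $PL^q+R$ is Fredholm. Every element of
$K_0(\cM)$ that restricts to $[\si(P)]$ arises in this way. For example,
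\emph{scalar} operators $L^q+R$ represent the whole image of $K_0(X)$.

\paragraph{The stable range.}
Let $\nu$ be the least integer with $H_\nu(\cM,X;\ZZ)\ne0$.

\begin{corollary}\label{rank}
Suppose that no stratum has codimension one. Fix a bundle $F$ of rank $N$ with
\begin{equation}\label{range}
2N\ge2n-\nu;
\end{equation}
for example, any $N\ge n$ will do. Consider elliptic $\psi$DO from a variable
bundle $E$ to $F$, up to homotopy and isomorphisms of $E$. Then $A\mapsto[A]$ is
a bijection from this set onto $K_0(\cM)$. For $n\ge3$ and each $0\le\nu<n$, the
bound~\eqref{range} is optimal.
\end{corollary}

\begin{proof}
A pair $(E,s)$, with $s$ an invertible interior symbol, is a bundle of rank $N$
on the ball bundle $B^*M$ identified with the pullback of $F$ over $S^*M$. Its
stable class is $[s]\in K_c^0(T^*M)$. The fiber of $BU(N)\to BU$ is
$2N$-connected. For any abelian group $\Gamma$, the Thom isomorphism and
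Lefschetz duality give
$$
H^q(B^*M,S^*M;\Gamma)\simeq H_{2n-q}(\cM,X;\Gamma).
$$
By~\eqref{range}, this group vanishes for $q\ge2N+1$. Obstruction theory now
shows that homotopy classes of pairs correspond bijectively to $K_c^0(T^*M)$. It
also shows that loops of pairs, based at any pair, realize all of $K_c^1(T^*M)$.

Given $a\in K_0(\cM)$, choose a pair representing its restriction to $M^\circ$.
By Theorem~\ref{fixed}(2), the pair lifts to an elliptic operator. The lift can
be changed by any element of $K_0(X)$, so it can be given the class $a$.

If $[A]=[A']$, we may assume by Lemma~\ref{standard}(a) that the two pairs are
equal. Then $\delta(A',A)=\pa y$ for some $y$. Lift a loop of pairs representing
$\pm y$ to a path that starts at $A$. By Lemma~\ref{standard}(c), for one choice
of the sign its endpoint is isomorphic to an operator $A''$ with
$\delta(A'',A')=0$. By Theorem~\ref{fixed}(2), $A''$ is homotopic to $A'$.

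For optimality, take $F$ trivial, and let $N$ be the largest integer that
violates~\eqref{range}. If $\nu=0$, take $\cM$ closed. The Bott class supported
over a point has nonzero $n$th Chern class, so it is not represented in rank
$n-1$.

If $1\le\nu<n$, take $M=S^{n-\nu}\times D^\nu$. For $\nu\ge2$, collapse each
$\{x\}\times\pa D^\nu$ to a point. For $\nu=1$, collapse each boundary
component. In the first case $X$ is a retract of $\cM$, and in the second
$K_1(X)=0$. So every invertible symbol lifts to an elliptic operator. The Thom
space of $T^*M$ is homotopy equivalent to $S^n\vee S^{2n-\nu}$. For even $\nu$,
the map $\pi_{2n-\nu}BU(N)\to\pi_{2n-\nu}BU$ goes from a finite group to $\ZZ$,
and surjectivity fails. For odd $\nu$, it is the map $\ZZ/N!\to0$ with $N\ge2$.
We then get an operator of class zero whose pair is not homotopic to the trivial
one, and injectivity fails.
\end{proof}

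\begin{remark}
Theorems~\ref{potentials} and~\ref{fixed} let either the rank or the order grow,
and one cannot fix both. Let $\cM$ be a $2$-sphere with one marked point, and
let $P$ be the Cauchy--Riemann operator between line bundles. Then $P+\Phi$ is
elliptic exactly when the real part of the mean of $\Phi$ over the boundary
circle avoids a certain coset of $\ZZ$. So the components of $\cP_0$ are convex,
whereas $\pi_2\cP=\ZZ$. Our proofs give no bound on the rank or the order that
is needed.

The hypothesis in Theorem~\ref{fixed}(2) is also necessary. For an interval,
$I=C_0(\RR)\oplus C_0(\RR)$, and for line bundles the fibers have contractible
components.
\end{remark}

\section{Supplement. Proof of Theorem~\ref{density}}

For $x\in M$, let $Z_x$ be the range fiber of $\cG$ over $x$, with base point
$x$. It is a complete connected Riemannian manifold, equal to $M^\circ$ if $x$
is an interior point. Differential operators lift to $Z_x$, and their values at
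$x$ give all derivatives at that point. Let $\ell$ be the distance to the base
point. It is a finite upper semicontinuous function on $\cG$.

The wave equation on $Z_x$ has finite propagation speed and depends smoothly on
$x$. Hence the operators $Rf(\sqrt L)$ of the theorem have kernels in
$C_c^\infty(\cG)$ (cf.~\cite{Roe}). Denote their span by $\mathcal W$. The
restriction of the kernel to $Z_x$ represents the functional
$u\mapsto(Rf(\sqrt L)u)(x)$.

\paragraph{1. Reduction to one fiber.}
Since the curvature is bounded, we can choose $C$ so that
$$
C_1^2=\sup_{y\in M^\circ}\int_{M^\circ}e^{-2C\operatorname{dist}(x,y)}\,dx<\infty .
$$
For $\kappa\in C_c^\infty(\cG)$, put
$\|\kappa\|_x=\|e^{C\ell}\kappa\|_{L^2(Z_x)}$. The Cauchy--Schwarz inequality
gives, for $x\in M^\circ$,
$$
|(\kappa u)(x)|^2\le\|\kappa\|_x^2
\int_{M^\circ}e^{-2C\operatorname{dist}(x,y)}|u(y)|^2\,dy.
$$
Integrating in $x$, we obtain $\|\kappa\|\le C_1\sup_x\|\kappa\|_x$.

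The function $x\mapsto\|\kappa\|_x$ is upper semicontinuous, and $\mathcal W$ is
a left $C^\infty(M)$-module. Suppose that a given $\kappa$ can be approximated
by elements of $\mathcal W$ in each seminorm $\|\cdot\|_x$ separately. Then a
partition of unity on the compact space $M$ gives an approximation in
$\sup_x\|\cdot\|_x$, and hence in the operator norm.

By the Hahn--Banach theorem, it now suffices to prove the following. Let $u$ be
a section of $E$ over $Z_x$ with $e^{-C\ell}u\in L^2$. If every $f(\sqrt L)u$
vanishes to infinite order at $x$, then $u=0$. The sections $f(\sqrt L)u$ are
defined by finite propagation speed.

\paragraph{2. Passage to an elliptic equation.}
We use a Gaussian transform in time, as in Robbiano~\cite{Rob}. Put
$U(t)=\cos(t\sqrt L)u$. On the ball $B_r=\{\ell<r\}$, this section depends only
on the restriction of $u$ to $B_{r+|t|}$. So it is continuous in $t$ with values
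in $L^2_{\rm loc}$, and
\begin{equation}\label{growth}
\|U(t)\|_{L^2(B_r)}\le e^{C(r+|t|)}\|e^{-C\ell}u\|_{L^2}.
\end{equation}

For $\psi\in C_c^\infty(\RR)$, put $U_\psi=\int\psi(t)U(t)\,dt$. This is
$f(\sqrt L)u$ for $f(\lambda)=\int\psi(t)\cos t\lambda\,dt$, so it vanishes to
infinite order at $x$. Moreover,
$$
L^jU_\psi=(-1)^jU_{\psi^{(2j)}}.
$$
By~\eqref{growth} and interior elliptic estimates, the map
$\psi\mapsto U_\psi\in C^\infty(Z_x)$ is continuous for the seminorms
$\int e^{C|t|}|\psi^{(j)}(t)|\,dt$. It therefore extends, with the same
properties, to the Gaussians
$$
\psi_s(t)=(\pi\e)^{-1/2}e^{-(t-is)^2/\e},\qquad s\in\RR,\quad\e>0.
$$
Since $\pa_s^2\psi_s=-\psi_s''$, the smooth section $w(s,y)=U_{\psi_s}(y)$
satisfies
$$
(-\pa_s^2+L)\,w=0\quad\text{on }\RR\times Z_x.
$$

\paragraph{3. Unique continuation.}
All $y$-derivatives of $w$ vanish along $\RR\times\{x\}$, so $w$ has a zero of
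infinite order at $(0,x)$. By Aronszajn's theorem~\cite{Aro}, a solution of a
second-order elliptic system with real scalar principal part on a connected
manifold vanishes identically if it has a zero of infinite order. Thus $w=0$,
and in particular $U_{\psi_0}=0$ for every $\e>0$. As $\e\to0$,
estimate~\eqref{growth} shows that $U_{\psi_0}$ tends to $U(0)=u$ in
$L^2_{\rm loc}$. Hence $u=0$. \qed

\end{document}
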